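# Exact Decay Laws for the Remanent Magnetization of Three-Dimensional Ising Spin Glasses with Unbounded Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of the three-dimensional Ising spin glass from a fully magnetized state is studied analytically for unbounded bond distributions. At every temperature, the remanent magnetization is proved to equal the density of bonds stronger than $(T/2)\ln t$, up to an explicit error. For sufficiently heavy tails this gives the exact asymptotic law, including its amplitude. For exponential tails of large width $J_0$ it gives algebraic decay with exponent $T/2J_0$, up to a uniformly small error. On a dimerized lattice at high temperature the algebraic law is asymptotically exact for $C(t,t_w)$ at every waiting time, and a crossover at $t=t_w$ is computed. The decay law of the pure $\pm J$ model is not determined.

PACS numbers: 75.10.Nr, 75.50.Lk, 75.40.Gb

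---

A spin glass that has been cooled in a field loses its magnetization very slowly once the field is removed. Well below the freezing temperature the data follow a power of time, with an exponent that depends on temperature [1]. Phenomenological theories disagree about the asymptotic form. Droplet theory predicts a power of $\ln t$ [2], while an exponential distribution of barriers produces a power of $t$ [3].

Rieger [4] simulated the three-dimensional $\pm J$ model and found $M_{\rm rem}(t)\propto t^{-\lambda(T)}$. He also saw the autocorrelation function cross over to a faster decay at the waiting time, and he suggested that the form of the decay is common to different spin glasses. Simulations have since reached $10^{11}$ sweeps [5], but fits cannot settle an asymptotic law. An analytic exponent is available in mean field theory at the critical point [6].

Rigorous work has concerned other situations. Cesi, Maes and Martinelli bounded the relaxation in the Griffiths phase for bonds with faster than exponential tails [7]. Closest to this letter are two papers on unbounded bonds. Spohn and Zhizhina obtained power law bounds on the equilibrium autocorrelation of a ferromagnetic chain [8]. Gheissari and Grant showed that the largest bonds govern the metastability of heavy-tailed mean field spin glasses [9].

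Here we derive decay laws, with exponent and amplitude, for the nonequilibrium protocol of Ref. [4] on the infinite frustrated cubic lattice. To our knowledge these are the first exact laws of this kind. The main estimate holds at all temperatures and assumes nothing about the frozen phase. The price is that it identifies the decay only for broad bond distributions.

We take

$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j \tag{1}$$

on a periodic cubic lattice of $N$ sites. The bonds are independent and symmetrically distributed. Two ensembles are used, and both contain the $\pm J$ model.

- **(I)** All bonds have the same distribution, with tail $F(y)={\rm Prob}(|J|>y)$. We put $\nu=3$.
- **(D)** The bonds $(x,x+e_3)$ with $x_3$ even, called dimers, have tail $F$. All other bonds are $\pm1$. We put $\nu=1/2$.

Each spin has a Poisson clock of rate one. When it rings, the spin flips with the Metropolis probability $\min(1,e^{-2\beta\sigma_ih_i})$, where $h_i=\sum_jJ_{ij}\sigma_j$ and $\beta=1/T$. All spins are initially up, and

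$$C(t,t_w)=\lim_{N\to\infty}\frac1N\sum_i\overline{\langle\sigma_i(t+t_w)\sigma_i(t_w)\rangle},\qquad M_{\rm rem}(t)=C(t,0). \tag{2}$$

By gauge invariance [10] we may start instead from a uniformly random configuration $\eta$. The brackets then include the average over $\eta$, and the bar is the bond average. Throughout,

$$u=\tfrac12T\ln t,\qquad\text{so that}\qquad t=e^{2\beta u}.$$

The main estimate is the following. *Fix $T>0$ and an integer $m\ge2$. There is a constant $K(T,m)$, independent of the bond distribution, with this property. Let $u\ge1$, $1\le v_0\le v$, let $\ell\ge2$ be an integer, and suppose*

$$K(v+\ell^2v_0+\ln u)\le w\le u/2. \tag{3}$$

*Then*

$$|M_{\rm rem}(t)-\nu F(u)|\le K\sqrt\Delta,\qquad \Delta=\frac1\ell+F(v_0)^{m+1}+F(v)^3+\omega, \tag{4}$$

*where $\omega=\sup_{y\ge u/2}{\rm Prob}(y\le|J|\le y+2w)$. In ensemble (D) one may take $v_0=v=1$ and omit the two terms containing $F$ from $\Delta$.*

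We draw two consequences before proving it. Until the end of that proof, $c$ denotes constants that depend only on $T$ and $m$.

First consider ensemble (I) with $F(y)\sim by^{-\alpha}$ and ${\rm Prob}(y\le|J|\le y+1)=O(y^{-1-\alpha})$, where $0<\alpha<1/5$. Such a distribution can be integer valued and equal to $\pm1$ on all but an arbitrarily small fraction of the bonds. Choose $0<2\epsilon<1/5-\alpha$ and

$$m\ge3/\epsilon,\quad v_0=u^\epsilon,\quad v=u^{3/4},\quad \ell=\lceil u^{2/5}\rceil,\quad w=u^{4/5+2\epsilon}.$$

Then (3) holds for large $u$, and

$$\Delta=O\big(u^{-2/5}+u^{-3\alpha}+u^{-9\alpha/4}+u^{-\alpha-1/5+2\epsilon}\big)=o(u^{-2\alpha}).$$

Hence *at every temperature*

$$M_{\rm rem}(t)\sim3b\left(\frac{2}{T\ln t}\right)^{\alpha},\qquad t\to\infty. \tag{5}$$

Next consider ensemble (D) with $F(y)=e^{-y/J_0}$ and $J_0\ge2$. Take $m=2$, $\ell=\lceil J_0^{1/3}\rceil$ and $w=K(1+\ell^2+\ln u)$. Then $\omega\le(2w/J_0)e^{-u/2J_0}\le cJ_0^{-1/3}$. So *at every temperature, and for all $u\ge cJ_0^{2/3}$,*

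$$\Big|M_{\rm rem}(t)-\tfrac12t^{-\lambda(T)}\Big|\le cJ_0^{-1/6},\qquad \lambda(T)=\frac{T}{2J_0}. \tag{6}$$

For large $J_0$ this establishes the algebraic law from $t^{-\lambda}\approx1$ for as long as $t^{-\lambda}\gg J_0^{-1/6}$. The same parameters apply in ensemble (I) when a fraction $p$ of the moduli is exponential and the others equal one. There $M_{\rm rem}$ differs from $3p\,t^{-\lambda}$ by at most $c(J_0^{-1/6}+p^{3/2})$.

The proof of (4) has five steps. That very strong bonds remember their initial orientation is easy to see. The real task is to bound the memory of all the other spins without knowing their equilibrium state.

*(i) Clusters.* Bonds with $|J|>v_0$ join the sites into clusters, and isolated sites count as clusters. A bond is *strong* if $|J|>v$. A cluster is *bad* if it contains any of the following:

- more than $m$ bonds;
- a connected set of three strong bonds;
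- a bond with modulus in $[u-w,u+w]$;
- two adjacent bonds whose moduli differ by at most $w$, the larger exceeding $u$.

The first event requires a connected set of $m+1$ bonds above $v_0$ at each site of the cluster. If it does not occur, the cluster has diameter at most $m$. By independence, a given site therefore lies in a bad cluster with probability at most $c\Delta$.

A bond in a good cluster is *locked* if its modulus exceeds $u$ and the modulus of every adjacent bond. A bond above $u$ fails to be locked only if its cluster is bad or it touches another bond above $u$. The latter is impossible in (D). In (I) it has probability at most $10F(u)^2\le10\sqrt\Delta$. The mean number of locked bonds per site is thus $\nu F(u)+O(\sqrt\Delta)$. Let $\Lambda$ be the set of their endpoints.

*(ii) Locked bonds stay frozen.* Let $ij$ be locked, with modulus $J_1$, and let $jk$ be the largest adjacent bond, with modulus $J_2$. Then $J_1>u+w$ and $J_1-J_2>w$. All other bonds at $i$ and $j$ have modulus at most $v$. If $J_2>5v$, so do the other bonds at $k$.

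While $ij$ is unsatisfied, both of its spins flip at rate one. Its first satisfied state $(\zeta_i,\zeta_j)$ therefore depends only on $\eta_i,\eta_j$ and the two clocks. It equals the initial state with probability $1/2$, and otherwise differs from it in one spin. Hence

$$\langle\eta_i\zeta_i+\eta_j\zeta_j\rangle=1. \tag{7}$$

Once the bond is satisfied, it is broken at a rate at most

$$2e^{-2\beta(J_1-5v)}+e^{-2\beta(J_1-J_2-4v)}\,\mathbf 1(jk\text{ unsatisfied}).$$

Let $g(r)$ be the probability that, a time $r$ later, $ij$ is still unbroken and $jk$ is unsatisfied. If $J_2>5v$, the flip rates of spin $k$ give $g'\le-g+e^{-2\beta(J_2-5v)}$. So $g(r)\le e^{-r}+e^{-2\beta(J_2-5v)}$, and this holds trivially for $J_2\le5v$.

Integrating the rate, the bond is broken within time $t$ with probability at most $4e^{-2\beta(w-9v)}$. It has become satisfied by time $t/2$ except with probability at most $e^{-t}$. For large $K$ we obtain

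$${\rm Prob}(\sigma_i(s)\ne\zeta_i)\le cu^{-2}\qquad(i\in\Lambda,\ t/2\le s\le t). \tag{8}$$

*(iii) Reduction of very large bonds.* The mean of $|J|$ may be infinite. We replace $J$ by smaller bonds $J'$ that generate almost the same dynamics, in the spirit of Ref. [11].

Put $U=2u$, and consider a connected component of $n$ bonds with $|J|>U$. At each of its sites, form all sums $\sum\pm J_e$ over the bonds of the component that meet there. We require of $J'$ that

- sums of modulus below $10U$ keep their values;
- all other sums keep their signs and have modulus at least $10U$.

These conditions define a polyhedron that contains $J$. A minimal face of it contains a point whose nonzero coordinates solve a nonsingular subsystem of the constraints, taken as equalities. Each row has at most six nonzero entries, equal to $\pm1$. Cramer's rule and Hadamard's inequality give $|J'_e|\le10Un6^{n/2}\le10U\,5^n$. Bonds with $|J|\le U$ are left unchanged.

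In (D) we always have $n=1$. In (I) a given bond lies in a component of size $n$ with probability at most $(cF(U))^n$. We may assume that $F(U)$ is small, since otherwise $\Delta$ is bounded below and (4) is trivial. Thus $\overline{|J'_e|}\le cu$.

A flip rate can change only if $|h_i|\ge5U$ in both systems, with the same sign. It then changes by at most $e^{-10\beta U}=t^{-10}$. Run the two systems with the same clocks and random numbers. A discrepancy travels $n$ steps to a given site within time $t$ with probability at most $(6t)^n/n!$. So only discrepancies created within distance $50t$ matter, and a given spin differs at any fixed $s\le t$ with probability at most $ct^{4}t^{-10}$.

From now on we use $J'$, keeping the clusters of step (i). The bound (8) remains valid.

*(iv) The remaining spins relax before time $t$.* Take the side of the lattice to be a multiple of $2\ell$. The planes on which some coordinate is a multiple of $\ell$ cut it into cubes. Let $S$ be the union of the bad clusters and the clusters that meet these planes. Then $\overline{|S|}\le c\Delta N$. Let $W$ be the complement of $S\cup\Lambda$. It consists of sets $V$, one in each cube, with no bonds between them.

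Fix the spins outside $V$ arbitrarily, and let $\pi_V$ be the Gibbs measure in $V$. Its relaxation time $\tau$ is the best constant in ${\rm Var}_{\pi_V}(g)\le\tau\,\mathcal E_V(g)$, where

$$\mathcal E_V(g)=\frac12\sum_{i\in V}\sum_\sigma\min\{\pi_V(\sigma),\pi_V(\sigma^i)\}\,[g(\sigma^i)-g(\sigma)]^2$$

and $\sigma^i$ is $\sigma$ with spin $i$ reversed. We use two standard facts [12]. Deleting terms of total modulus $X$ from the Hamiltonian changes $\tau$ by a factor at most $e^{2\beta X}$. For independent subsystems, $\tau$ is the largest of their relaxation times.

Assign each cluster to one of its sites. Halve the cube repeatedly across its longest side, each time deleting the bonds between clusters assigned to different halves. In a box with longest side $r$ this removes at most $cr^2$ bonds, each of modulus at most $v_0$. Along any sequence of nested halves the deleted moduli add up to at most $c\ell^2v_0$.

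We are left with single clusters. In each one, delete the terms from all bonds that are not strong, including those acting as fields. Their total modulus is at most $6(m+1)v$. Two kinds of subsystem remain.

- Single spins, possibly in a large field exerted by a spin of $\Lambda$. These have $\tau\le1$. This is the only place where a bond altered in step (iii) enters, and such a bond has $|J'|\le250U$.
- Free chains of two or three spins, whose largest modulus is $J_1<u-w$.

In such a chain, every state descends to a ground state by flips of the end spins. The two ground states are joined by moving one wall through the chain, at an energy cost of at most $2J_1$. Any two states $\sigma,\sigma'$ are therefore joined by a path of bounded length on which all Gibbs weights are at least $e^{-2\beta J_1}\pi(\sigma)\pi(\sigma')$. The Cauchy–Schwarz inequality along these paths gives $\tau\le ce^{2\beta J_1}$.

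Collecting the factors, and taking $K$ large in (3),

$$\tau\le c\,e^{2\beta(u-w+cv+c\ell^2v_0)}\le t\,e^{-\beta w}. \tag{9}$$

For a probability measure with smallest weight $\pi_*$ one has ${\rm Ent}(g^2)\le[2+\ln(1/\pi_*)]\,{\rm Var}(g)$, where ${\rm Ent}f=\pi(f\ln f)-\pi(f)\ln\pi(f)$. This follows from Theorem A.1 of Ref. [13]. Here $\ln(1/\pi_*)\le c\ell^3u$, so

$${\rm Ent}_{\pi_V}(g^2)\le c\,\ell^3u\,t\,e^{-\beta w}\,\mathcal E_V(g). \tag{10}$$

*(v) Information about the initial state.* Fix the bonds. Let $\pi$ be the Gibbs measure of the whole lattice and $\mathcal E$ its Dirichlet form. Let $f_s$ be the density, with respect to $\pi$, of $\sigma(s)$ given $\eta$.

As in Holley's free energy method [14], ${\rm Ent}f_s$ decreases at a rate at least $4\mathcal E(\sqrt{f_s})$. Its initial value is $-\ln\pi(\eta)\le N\ln2+2\beta\sum_e|J'_e|$. Hence there is a time $s\in[t/2,t]$ at which

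$$\big\langle\mathcal E(\sqrt{f_s})\big\rangle_\eta\le\frac{N\ln2+2\beta\sum_e|J'_e|}{2t}. \tag{11}$$

Write $I$ for mutual information at fixed bonds. Given the spins outside $W$, the Gibbs measure $\pi_W$ is the product of the $\pi_V$. Mutual information is at most the mean relative entropy with respect to any reference measure, and Ent is subadditive for product measures. Therefore

$$I\big(\eta;\sigma_W(s)\,\big|\,\sigma_{W^c}(s)\big)\le\big\langle\pi({\rm Ent}_{\pi_W}f_s)\big\rangle_\eta\le\sum_V\big\langle\pi({\rm Ent}_{\pi_V}f_s)\big\rangle_\eta. \tag{12}$$

By (10), (11) and (3), the bond average of (12) is at most $cN\ell^3u^2e^{-\beta w}\le cN/u$.

Let $G$ be the complement of $\Lambda$. The chain rule gives

$$I(\eta_G;\sigma(s))\le I(\eta_G;\sigma_\Lambda(s))+|S|\ln2+I\big(\eta;\sigma_W(s)\,\big|\,\sigma_{W^c}(s)\big).$$

Since $\zeta$ is independent of $\eta_G$, the first term is at most the conditional entropy of $\sigma_\Lambda(s)$ given $\zeta$. By (8) this is at most $cN/u$. As $1/u\le\Delta$, the bond average of $I(\eta_G;\sigma(s))$ is at most $cN\Delta$.

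Pinsker's inequality, the independence of the $\eta_i$ and the Markov property now give, in this order,

$$\frac12\sum_{i\in G}\langle\eta_i\sigma_i(t)\rangle^2\le\sum_{i\in G}I(\eta_i;\sigma(t))\le I(\eta_G;\sigma(t))\le I(\eta_G;\sigma(s)). \tag{13}$$

By the Cauchy–Schwarz inequality, the sites of $G$ contribute at most $c\sqrt\Delta$ to $|M_{\rm rem}(t)|$. By (7) and (8), each locked bond contributes $1+O(u^{-2})$ to $\sum_i\langle\eta_i\sigma_i(t)\rangle$. With the count in step (i), this proves (4).

We now come to nonzero waiting times, and to the algebraic law at arbitrarily long times. Here we need high temperature. *There is an absolute constant $T_0$ such that, in ensemble (D) with $F(y)=e^{-y/J_0}$, $J_0\ge1$ and $T\ge T_0$,*

$$C(t,t_w)\sim A(t_w)\,t^{-\lambda(T)},\qquad t\to\infty, \tag{14}$$

*for every fixed $t_w\in[0,\infty]$. The exponent is that of (6). The amplitude is positive, and*

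$$A(t_w)=2^{-\lambda}\,\Gamma(1+\lambda)\Big[1-\tfrac12e^{-2t_w}+O(1/T+1/J_0)\Big]. \tag{15}$$

In the proof, $c$ and $\kappa$ are positive absolute constants, $c'$ may depend on $T$ and $J_0$, and $\beta\le1/20$ is sufficiently small. We follow update histories backwards in time, as in information percolation [15]. The point is to do so uniformly in the dimer strengths.

A dimer $e$ has two satisfied and two unsatisfied states. Each state of one kind is a single flip away from each state of the other kind. Put

$$a_e=e^{-2\beta(|J_e|+5)},\qquad a_e'=\min(1,e^{2\beta(|J_e|-5)})\ge a_e.$$

The field $h_i'$ that other dimers exert on a spin obeys $|h'_i|\le5$. So each rate of breaking the dimer lies between $a_e$ and $a_e+40\beta a_e$. Each rate of restoring it lies between $a'_e$ and $a'_e+40\beta a_e$. The dynamics is therefore generated by three kinds of Poisson marks on $e$:

1. For each unsatisfied state, marks of rate $a_e$ that send a satisfied dimer to it.
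2. For each satisfied state, marks of rate $a'_e$ that send an unsatisfied dimer to it.
3. Marks of total rate $80\beta a_e$, carrying random numbers, that supply the remaining rates.

Only marks of the third kind consult the neighbors. A *renewal* is a mark of the first kind whose successor on $e$ is of the second kind. It leaves $e$ in a state that does not depend on the past. An interval of length $1/a_e$ contains a renewal with probability bounded below. An interval of length $z$ thus contains none with probability at most $ce^{-\kappa a_ez}$.

A *path* runs backwards in time along stretches that contain no renewal. At a mark of the third kind it may jump to one of the at most ten neighboring dimers. The state at its starting point is determined by the marks, and by the earlier configuration on those dimers that paths reach.

The stretches occupy disjoint time intervals, so we can integrate over the jump times. The expected number of paths that visit $e_0,\dots,e_n$ in order and reach back a time $z$ is at most

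$$c\,(c\beta)^n\,{\rm Prob}(X_0+\dots+X_n\ge z), \tag{16}$$

where the $X_k$ are independent exponential variables with rates $\kappa a_{e_k}$. In particular, the probability that some path makes $r\ge1$ jumps is at most $(c\beta)^r$, for all values of the bonds.

Let $P_J(t)$ be the probability that a path from the origin reaches back a time $t$. The probability in (16) is at most $\sum_ke^{-\kappa a_{e_k}z/(n+1)}$, and $\overline{e^{-a_ez}}\le c'z^{-\lambda}$. Taking square roots term by term,

$$\overline{P_J(t)^{1/2}}\le c'\sum_n(c\sqrt\beta)^n(n+1)^{1+\lambda}\,t^{-\lambda}\le c't^{-\lambda}.$$

Let $C_J$ be the autocorrelation at the origin for fixed bonds. Let $C_J^r$ be the same quantity for the finite system $B_r$ of dimers within $r$ steps of the origin. Using the same marks in both systems gives $|C_J-C^r_J|\le4(c\beta)^r$. Comparing the evolutions from $\sigma(t_w)$ and $-\sigma(t_w)$ gives $|C_J|,|C^r_J|\le P_J(t)$. The geometric mean of these bounds yields

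$$|C(t,t_w)-C^r(t,t_w)|\le c'(c\beta)^{r/2}\,t^{-\lambda}, \tag{17}$$

where $C^r=\overline{C^r_J}$. The bounds are uniform in $t_w$, so the limit $t_w\to\infty$ exists and obeys them too.

It remains to treat $B_r$. Let $e$ be its strongest dimer, and put $z=te^{-2\beta|J_e|}$. For a given dimer this variable has density $\lambda t^{-\lambda}z^{\lambda-1}$ on $(0,t)$. The exponential Chebyshev inequality in (16) gives $|C^r_J|\le ce^{-\kappa a_et/2}\le ce^{-z/c}$.

Now fix $z$ and all other bonds, and let $t\to\infty$. For $|J_e|\ge5$ the generator is exactly $\mathcal L_0+(z/t)\mathcal L_1$, where $\mathcal L_1$ contains the flips that break $e$. The chain $\mathcal L_0$ has two closed classes, one for each orientation of the satisfied dimer, with Gibbs measures $\pi_\pm$. Let $\Pi=\lim_{s\to\infty}e^{s\mathcal L_0}$. Degenerate perturbation theory for finite matrices [16] gives

$$e^{t\mathcal L_0+z\mathcal L_1}\to e^{z\Pi\mathcal L_1\Pi}\,\Pi.$$

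Let $\chi_e=\pm1$ be the orientation when $e$ is satisfied, and $\chi_e=0$ otherwise. A broken dimer is restored to either orientation with equal probability. Therefore $\Pi\sigma_0=m_e\chi_e$ and $\Pi\mathcal L_1\chi_e=-\gamma_e\chi_e$, where

$$m_e=\pi_+(\sigma_0),\qquad\gamma_e=\pi_+\Big(\sum_{i\in e}e^{-2\beta\sigma_ih'_i}\Big)\in[2e^{-10\beta},2e^{10\beta}].$$

Thus $C^r_J\to e^{-\gamma_ez}m_e\phi_e$. Here $\phi_e=\langle\sigma_0(t_w)\chi_e(t_w)\rangle$ is evaluated with $\mathcal L_0$, and $\phi_e=m_e$ for $t_w=\infty$. Dominated convergence gives

$$t^\lambda C^r(t,t_w)\to A_r=\Gamma(1+\lambda)\sum_{e\in B_r}\overline{\gamma_e^{-\lambda}m_e\phi_e}. \tag{18}$$

By (17) the $A_r$ form a Cauchy sequence, and $t^\lambda C(t,t_w)$ tends to its limit $A(t_w)$.

For the dimer containing the origin, $m_e\phi_e$ is the probability that it is satisfied at $t_w$, namely $1-\frac12e^{-2t_w}$. For any other dimer, $|m_e|$ is at most the probability that a path from the origin reaches $e$. By (16) these probabilities sum to $O(\beta)$. Finally, $(\gamma_e/2)^{-\lambda}$ lies between $e^{-5/J_0}$ and $e^{5/J_0}$. This proves (14) and (15), with $A>0$ once $T_0$ is large enough.

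The same construction gives the crossover. *Keep $T\ge T_0$ fixed and let $J_0\to\infty$, with $\rho=t^{-\lambda}$ and $\rho_w=t_w^{-\lambda}$ fixed in $(0,1)$. Then $C(t,t_w)$ converges, and*

$$\lim C(t,t_w)=\rho+10\beta^2\rho\,[1-\max(\rho,\rho_w)]+O(\beta^3). \tag{19}$$

To see this, hold the ratios $|J_e|/J_0$ fixed. Call a dimer $t$-frozen if $|J_e|>u$, which has probability $\rho$. In $B_r$, with probability tending to one, no $t$-frozen dimer is broken during a time $t$. By (16) the other dimers reach their conditional equilibrium within that time. In the limit all dimers are satisfied, and they act as Ising spins $\chi_e$ coupled by sums $\tilde J_{ee'}$ of the $\pm1$ bonds.

At time $t_w$, the $t_w$-frozen dimers thus have independent random orientations, and the others are in conditional equilibrium. The limit of $C^r$ is the average, in this state, of $\chi_0$ times its Gibbs expectation given the $t$-frozen dimers. Since $|C-C^r|\le4(c\beta)^r$, the limit of $C$ exists, and $r=3$ determines it up to $O(\beta^3)$.

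If dimer $0$ is $t$-frozen it contributes one. Otherwise its conditional expectation is $\beta\sum_e\tilde J_{0e}\chi_e+O(\beta^2)$, summed over its $t$-frozen neighbors. At order zero in $\beta$, $\chi_0$ is independent of the other orientations. At first order, $\langle\chi_0\chi_e\rangle=\beta\tilde J_{0e}$, unless both dimers are $t_w$-frozen, in which case it vanishes. A given neighbor therefore contributes $\beta^2\tilde J_{0e}^2$ with probability $\rho[1-\max(\rho,\rho_w)]$. As $\sum_e\overline{\tilde J_{0e}^2}=10$, Eq. (19) follows.

To the order shown, the decay exponent read from a log–log plot of (19) is $\lambda(1-10\beta^2\rho)$ for $t<t_w$. For $t>t_w$ it is $\lambda$, the exponent of the remanent magnetization. This is the kind of crossover observed in Ref. [4], although here it is weak.

These results give a microscopic version of the link between barrier statistics and decay laws proposed in Ref. [3]. A locked bond has barrier about $2|J|$. For exponential tails, the bonds with barrier above $B$ are a distance $R\propto e^{B/6J_0}$ apart. So $B\simeq6J_0\ln R$, the logarithmic form that Rieger proposed for domain barriers. In our case it arises from single bonds. Collective barriers enter only through the bound $c\ell^2$ in (9), which is the familiar inequality $\psi\le d-1$ of droplet theory [2].

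In conclusion, we have obtained the exact asymptotic remanent magnetization (5) for a class of three-dimensional Edwards–Anderson models at all temperatures. It shows that algebraic decay is not common to all nearest neighbor spin glasses, and that it can fail after an arbitrarily small fraction of the $\pm J$ bonds is changed. For exponential dimers, the algebraic law with $\lambda=T/2J_0$ holds at all temperatures to the accuracy (6). At high temperature it is asymptotically exact, with an exponent independent of the waiting time.

This falls short of a theory of the pure $\pm J$ model. There $F(u)=0$, and (4) gives only the upper bound $|M_{\rm rem}|\le c(\ln t)^{-1/4}$. Moreover, the equilibrium and nonequilibrium exponents coincide in (14), while they differ strongly in the simulations. That difference is presumably a collective effect, and it remains unexplained.
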